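\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\V{\mathcal{V}}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{rem}[THM]{Remark}

\title{\textbf{Weak error for SDEs with critical singular drift: the exact order of the Euler scheme through collisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler scheme for three systems of Brownian particles whose interaction blows up like the inverse distance: the attractive logarithmic gas in any dimension (the Keller--Segel system in the plane) at every strength below the collapse threshold, Dyson's Brownian motion for every $\beta>0$, and identical point vortices. These drifts are scaling-critical and are not assumed to be small. After $n$ steps, the total variation error on the unlabelled configuration is $O(n^{-\sigma+\eps})$, where $2\sigma$ is the smallest Bessel dimension of a collision, capped at $2$. The exponent $\sigma$ is optimal whenever it is less than one. The main tool is a Schauder estimate: on symmetric functions, these singular semigroups gain almost two derivatives.
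\end{abstract}

\section{Introduction}

Let $N\ge2$, $d\ge1$ and $T>0$. We consider the time discretization of the SDE on $E=(\R^d)^N$
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+\sqrt2\,dW_t,\quad X_0=x,\quad t\in[0,T],\qquad b^i(x)=\sum_{j\ne i}K(x_i-x_j),
\end{equation}
where $W$ is a Brownian motion. The kernel $K$ is one of the following.
\begin{itemize}
\item[(A)] Attractive logarithmic gas: $K(y)=\beta y/|y|^2$ with $d\ge 1$ and $-2d/N<\beta<0$. This is the whole range without collapse. For $d=2$ it is the Keller--Segel particle system \cite{FJ}.
\item[(D)] Dyson's Brownian motion: the same kernel with $d=1$ and $\beta>0$.
\item[(V)] Identical point vortices: $d=2$ and $K(y)=\omega y^\perp/|y|^2$ with $\omega\ne0$. In this case we set $\beta=0$.
\end{itemize}

For subcritical drifts, the weak error is analysed by writing Duhamel formulas around the heat kernel for both the diffusion and the scheme. With Brownian noise, this gives the order $1/2$ for bounded drifts \cite{BJ}. For $b\in L^\vartheta([0,T],L^p(\R^d))$ it gives half of the gap $1-d/p-2/\vartheta$ to criticality \cite{JM24}. Jourdain and Menozzi \cite{JM26} showed that the order need not vanish with the gap: for test functions in the space of the drift they obtain $1/2-1/\vartheta$ (see also \cite{HLL}). Their result covers drifts of size $|y|^{-\delta}$ with $\delta<1\wedge\frac d2$.

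The three classical models above have $\delta=1$, so the drift is as strong as the Laplacian at every scale. Particles may collide, and in case (A) the density has no Gaussian upper bound. The numerical results available for such singular systems concern repulsive regimes without collisions \cite{NT,HT,JMo}, or kernels mollified on the way to a mean-field limit \cite{Ca}. The closest result to ours is for a single Bessel component: Mickel and Neuenkirch \cite{MN} prove the weak order $\nu-\eps$ for the Heston model with Feller index $\nu\le1$, and $\nu$ is half a Bessel dimension. To our knowledge, no weak rate was known for the Keller--Segel system or for the colliding Dyson system when $N\ge3$.

We expand the error around the singular semigroup $(P_t)$ itself, in the manner of Talay and Tubaro \cite{TT}:
\[
\E f(X^h_T)-P_Tf(x)=\int_0^T\E\Big[\big(b_h(X^h_{h\lfloor s/h\rfloor})-b(X^h_s)\big)\cdot\nabla P_{T-s}f(X^h_s)\Big]ds .
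\]
Here $X^h$ is the scheme with step $h$ and truncated drift $b_h$. The dispersion of an isolated cluster of $k$ particles is a multiple of a squared Bessel process, whose dimension we denote by $D_k$. We set
\begin{equation}\label{sigma}
D_k=(k-1)\Big(d+\frac{\beta k}2\Big),\qquad \sigma=\frac12\min(2,D_2,D_N)\in(0,1].
\end{equation}
A function on $E$ is called \emph{symmetric} if it is invariant under permutations of the particles. We prove the following.
\begin{itemize}
\item If $f$ is bounded and symmetric, then $P_tf\in C^{1,\gamma}$ for every $\gamma<1$, across all collisions (Theorem \ref{THM_SCHAUDER}).
\item The scheme converges in total variation with every order below $\sigma$, uniformly in $x$ and $T$ (Theorem \ref{THM_UPPER}).
\item The order $\sigma$ cannot be improved in cases (A) and (V), nor in case (D) with $\beta\le1$. In cases (A) and (V) this is already true for the test function $|x|^2$ (Theorem \ref{THM_LOWER}).
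\end{itemize}

The proofs borrow several ideas. The Schauder estimate is obtained by blow-up, as in \cite{Si,Se}; see \cite{CFV} for weights that are singular on a single submanifold. The required Liouville theorem comes from a Gaussian monotonicity argument in the spirit of \cite{Po}, together with a Poincar\'e inequality beyond affine functions. In the plane, the ordinary Poincar\'e inequality for the attractive gas was derived from H\"ormander's $\bar\partial$ estimate in \cite{BKM}, after \cite{Ch,Su}. We need the next spectral level, in every dimension, and reach it by combining that estimate with Gaussian mixtures, which are used in related ways in \cite{BS,BK}. Our Lyapunov function and its three-point inequality come from Fournier and Tardy \cite{FT2}. The passage from a crude to a sharp bound by iteration over scales follows the philosophy of \cite{AL}.

\subsection*{About the singular diffusion}
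We write $x_{ij}=x_i-x_j$, $\nabla_{ij}=\nabla_{x_i}-\nabla_{x_j}$ and
\[
\rho(x)=\min_{i<j}|x_{ij}|,\qquad w(x)=\prod_{i<j}|x_{ij}|^\beta,\qquad \V(x,r)=\int_{B(x,r)}w .
\]
Since $K$ is odd, the generator is $L=\Delta+b\cdot\nabla=\Delta+\sum_{i<j}K(x_{ij})\cdot\nabla_{ij}$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $C$ hide constants that depend only on $N,d,K$, the cutoff and the exponents involved. The $\gamma$-H\"older seminorm is denoted by $[\,\cdot\,]_\gamma$.

Equation \eqref{SDE} is understood through its usual Markov semigroup $(P_t)$.
\begin{itemize}
\item[-] In case (A), $b=\nabla\log w$, and $P_t$ is associated with the closure in $L^2(w)$ of the form $\int|\nabla f|^2w$, $f\in C_c^\infty(E)$. For the planar system, see \cite{CP,FT1} for this construction and \cite{Ta} for its pathwise meaning and uniqueness in law.
\item[-] In case (D), $P_t$ is the Dunkl heat semigroup of type $A_{N-1}$ with multiplicity $\beta/2$, acting on symmetric functions \cite{Ro}.
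\item[-] In case (V), $b$ is the divergence of an antisymmetric matrix whose entries are combinations of the BMO functions $\log|x_{ij}|$. Then $P_t$ is generated by the corresponding divergence form operator \cite{Os,HLMP}.
\end{itemize}
In cases (A) and (V), put $\mathfrak c=b-\nabla\log w$, so that $\mathfrak c=0$ in (A) and $\mathfrak c=b$ in (V). A locally bounded $v\in H^1_{loc}(w)$ is a \emph{weak solution} of $Lv=g$ if
\begin{equation}\label{weak}
\int(\nabla v+v\mathfrak c)\cdot\nabla\varphi\;w=-\int g\varphi\,w\qquad\text{for all }\varphi\in C_c^\infty .
\end{equation}
Testing with $v\varphi$ then gives
\begin{equation}\label{chain}
\int(2v\nabla v+v^2\mathfrak c)\cdot\nabla\varphi\;w=-2\int(|\nabla v|^2+gv)\varphi\,w .
\end{equation}
In case (V) this step is legitimate because $(v,\varphi)\mapsto\int v\,\mathfrak c\cdot\nabla\varphi$ is continuous on $H^1\times H^1$ \cite{HLMP}.

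The next lemma is proved in Section \ref{SEC_TEC}.
\begin{lem}[Volume of balls]\label{LEM_VOL}
Let $0\le p<2\sigma$. For all $x\in E$ and $r>0$,
\[
\V(x,r)\asymp r^{dN}\prod_{i<j}(r+|x_{ij}|)^\beta,\qquad \int_{B(x,r)}\rho^{-p}w\lesssim r^{-p}\V(x,r).
\]
\end{lem}
In particular $w$ is doubling, and in case (A) it is a Muckenhoupt $A_1$ weight. The following known estimates therefore apply.

\begin{PROP}[A priori controls]\label{PROP_APRIORI}
\begin{itemize}
\item[(i)] In all three cases $P_t1=1$, and for symmetric $f\ge0$,
\begin{equation}\label{gauss}
\frac1C\int e^{-C\frac{|x-y|^2}t}f(y)w(y)dy\le \V(x,\sqrt t)\,P_tf(x)\le C\int e^{-\frac{|x-y|^2}{Ct}}f(y)w(y)dy .
\end{equation}
\item[(ii)] In cases (A) and (V), for $f\in C_c^\infty$, $P_tf$ is a continuous weak solution of $LP_tf=\partial_tP_tf$, and $\|\partial_tP_tf\|_\infty\lesssim t^{-1}\|f\|_\infty$.
\item[(iii)] In cases (A) and (V), there is $\alpha>0$ such that weak solutions of $Lv=g$ in $B(x,2)$ satisfy $\|v\|_{C^\alpha(B(x,1))}\lesssim\|v\|_\infty+\|g\|_\infty$, uniformly in $x$.
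\end{itemize}
\end{PROP}
For (A), these are the general results of \cite{FKS,St}; this route to \eqref{gauss} is also noted in \cite{BKM}. For (V) see \cite{QX,HLMP,LP}, and for (D) see \cite{ADH}. Point (iii) is often stated with $g=0$. A bounded $g$ changes the solution on a ball of radius $r$ by $O(r^2\|g\|_\infty)$, so the decay of oscillations persists.

Summing over dyadic balls in \eqref{gauss} and using Lemma \ref{LEM_VOL}, we obtain
\begin{equation}\label{negmom}
P_t\rho^{-p}\lesssim t^{-p/2},\qquad 0\le p<2\sigma .
\end{equation}

\section{Drift with inverse distance singularities}

\subsection{Standing assumptions and discretization scheme}
We assume (A), (D) or (V). Fix a cutoff $\chi:[0,\infty)\to[0,1]$ such that $\chi(r)/r^2$ is nonincreasing on $(0,\infty)$ and
\begin{equation}\label{cutoff}
\chi(r)\le C_\chi r,\qquad 1-\chi(r)\le C_\chi r^{-2}.
\end{equation}
Put $K_h(y)=\chi(|y|/\sqrt h)K(y)$, $K_h(0)=0$ and $b_h^i(x)=\sum_{j\ne i}K_h(x_{ij})$. The choice $\chi(r)=1\wedge ar$ is the truncation of \cite{JM26} applied to the kernel. The choice $\chi(r)=r^2/(a+r^2)$ is the usual blob regularization.

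For $h=T/n$ and $t_k=kh$, the scheme is
\begin{equation}\label{scheme}
X^h_0=x,\qquad X^h_{t_{k+1}}=X^h_{t_k}+h\,b_h(X^h_{t_k})+\sqrt2\,(W_{t_{k+1}}-W_{t_k}).
\end{equation}
Its error is measured by
\[
\mathcal E(x,T,n)=\sup\big\{|\E f(X^h_T)-P_Tf(x)|\;:\;f\text{ symmetric and Borel},\ |f|\le1\big\}.
\]
This is the total variation distance between the laws of the two empirical measures.

\subsection{Main results}

\begin{THM}[Weak error]\label{THM_UPPER}
For every $\eps>0$ there is $C_\eps<\infty$ such that, for all $x\in E$, $T>0$ and $n\ge1$,
\[
\mathcal E(x,T,n)\le C_\eps\,n^{-\sigma+\eps}.
\]
\end{THM}

\begin{THM}[Optimality]\label{THM_LOWER}
Assume (A), (V), or (D) with $\beta\le1$. For all $\eps,M>0$ there are $c>0$ and $n_0$ such that, for $n\ge n_0$ and $|x|\le M\sqrt T$,
\[
\mathcal E(x,T,n)\ge c\,n^{-\sigma-\eps}.
\]
In cases (A) and (V) we also have $\E|X^h_T|^2-\E|X_T|^2\ge c\,T\,n^{-\sigma-\eps}$.
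\end{THM}

\begin{rem}[About the orders]
For the Keller--Segel system, write $\beta=-2\theta/N$, so that $\theta=2$ corresponds to the critical mass $8\pi$. Then
\[
\sigma=1-\frac\theta N\quad\text{if }0<\theta\le\frac{2N}{N+1},\qquad
\sigma=(N-1)\Big(1-\frac\theta2\Big)\quad\text{if }\frac{2N}{N+1}\le\theta<2 .
\]
Binary collisions govern the error in the first regime, and total collisions govern it in the second. The order is positive throughout the subcritical range and tends to zero at the blow-up threshold. For Dyson's Brownian motion $\sigma=1\wedge\frac{1+\beta}2$. For vortices $\sigma=1$, whatever the circulation.
\end{rem}

Both theorems rest on the following estimate, which is proved in Section \ref{SEC_SCHAUDER}.

\begin{THM}[Schauder estimate]\label{THM_SCHAUDER}
Let $\gamma\in(0,1)$. For every bounded symmetric Borel function $f$ and every $t>0$, we have $P_tf\in C^1(E)$ and
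\[
[\nabla P_tf]_\gamma\lesssim t^{-\frac{1+\gamma}2}\|f\|_\infty .
\]
\end{THM}

\begin{rem}[About the scope]
The constants depend on $N$, and the noise is Brownian. In cases (A) and (V), an exchangeable initial law remains exchangeable, so Theorem \ref{THM_UPPER} then bounds the distance between the labelled systems as well.

The symmetry of $f$ and the sign of $\beta$ both matter for the regularity. For $N=d=2$, the function $|x_{12}|^\lambda\cos(m\arg x_{12})$ solves $Lv=0$ when $\lambda>0$ and $\lambda(\lambda+\beta)=m^2$. We get $\lambda<2$ for $m=1$ and $-3/2<\beta<0$, which is a non-symmetric solution. We also get $\lambda<2$ for $m=2$ and $\beta>0$. We do not treat repulsive gases in dimension $d\ge2$, which have no collisions.
\end{rem}

\subsection{Proof of Theorem \ref{THM_UPPER}}
Since $K$ is homogeneous of degree $-1$, we have $\mathcal E(x,T,n)=\mathcal E(x/\sqrt h,n,n)$. From now on we therefore take $h=1$ and $T=n$. Write $Y_k$ for the scheme after $k$ steps and $Q$ for its transition operator. Set
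\[
\Phi_\delta=(1+\rho/\delta)^{-2},\qquad m_k(x)=Q^k\Phi_1(x).
\]
By \eqref{cutoff}, $|K_1(y)|\lesssim(1+|y|)^{-1}$ and $|b_1|\lesssim(1+\rho)^{-1}$.

If $v\in C^1$ is symmetric, then $\nabla_{ij}v$ vanishes on $\{z_i=z_j\}$. Hence
\begin{equation}\label{vanish}
|\nabla_{ij}v(z)|\lesssim[\nabla v]_\gamma|z_{ij}|^\gamma .
\end{equation}
We use two lemmas whose proofs are deferred to Section \ref{SEC_TEC}.

\begin{lem}[One time step]\label{LEM_STEP}
Let $\gamma\in(1/2,1)$, $s\in(0,1]$, $y\in E$ and $Z_s=y+sb_1(y)+\sqrt2W_s$. For symmetric $v\in C^1$ with $[\nabla v]_\gamma<\infty$,
\[
\big|\E[(b_1(y)-b(Z_s))\cdot\nabla v(Z_s)]\big|\lesssim s^{-\frac{1-\gamma}2}[\nabla v]_\gamma\,\Phi_1(y).
\]
\end{lem}

\begin{lem}[The scheme does not stick to collisions]\label{LEM_LYAP}
There is $q\in(1,2)$ such that $\sup_x\sum_{k<n}m_k(x)\lesssim n^{q/2}$ for all $n\ge1$.
\end{lem}

\subsubsection{Decomposition of the error}

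\begin{PROP}\label{PROP_DEC}
Let $\gamma\in(1/2,1)$. For symmetric Borel $f$ with $|f|\le1$ and integers $n\ge1$, $l\ge0$,
\begin{equation}\label{dec}
|Q^nP_lf(x)-P_{n+l}f(x)|\lesssim\sum_{k=0}^{n-1}(n+l-k)^{-\frac{1+\gamma}2}m_k(x).
\end{equation}
\end{PROP}

\noindent{\bf Proof.}
The left-hand side is the integral of $f$ against a finite signed measure, so we may assume $f\in C_c^\infty$. Put $u_t=P_tf$. By \eqref{gauss}, the map $t\mapsto u_t$ is continuous in the uniform norm on $[0,\infty)$.

For $t>0$, the equation $\partial_tu=\Delta u+b\cdot\nabla u$ holds in the sense of distributions on $\{\rho>0\}$. By Theorem \ref{THM_SCHAUDER} and \eqref{vanish}, $b\cdot\nabla u_t$ is locally integrable on $E$. Let $\eta_\eps=\prod_{i<j}\eta(|x_{ij}|/\eps)$, where $\eta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. By \eqref{vanish},
\[
|\nabla\eta_\eps\cdot\nabla u_t|\lesssim[\nabla u_t]_\gamma\,\eps^{\gamma-1}\1_{\{\rho\le\eps\}}\longrightarrow0\quad\text{in }L^1_{loc}.
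\]
So the equation holds in the sense of distributions on all of $E$.

Testing it against the Gaussian density of $Z_s$ gives, for $t\ge1$ and $0<s<1$,
\[
\frac d{ds}\E u_{t-s}(Z_s)=\E[(b_1(y)-b(Z_s))\cdot\nabla u_{t-s}(Z_s)].
\]
By Lemma \ref{LEM_STEP} and Theorem \ref{THM_SCHAUDER},
\[
|Qu_{t-1}-u_t|\lesssim\Phi_1\int_0^1s^{-\frac{1-\gamma}2}(t-s)^{-\frac{1+\gamma}2}ds\lesssim t^{-\frac{1+\gamma}2}\Phi_1 .
\]
Take $t=n+l-k$, apply $Q^k$ and sum over $k$.\hfill$\Box$

\subsubsection{Time spent by the scheme near collisions}
Lemma \ref{LEM_LYAP} already gives convergence with some small order. Applying this convergence at every scale transfers \eqref{negmom} to the scheme.

\begin{PROP}\label{PROP_OCC}
For $0<p<2\sigma$ and $k\ge0$, $\sup_xm_k(x)\lesssim(1+k)^{-p/2}$.
\end{PROP}

\noindent{\bf Proof.}
Fix $p'\in(p,2\sigma)$, and fix $\gamma\in(1/2,1)$ with $a:=1+\gamma-q>0$. Let $\lambda\ge2$ and $\delta\ge1$ be integers, and put $n=\lambda^2\delta^2$.

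\emph{A uniform bound.} By Lemma \ref{LEM_LYAP} and the Markov property, the sum of $m_k$ over any $j$ consecutive indices is $O(j^{q/2})$. Take $l=\delta^2$ in \eqref{dec} and group the terms according to the dyadic size of $n+l-k$. This gives
\[
\|Q^nP_{\delta^2}\Phi_\delta-P_{n+\delta^2}\Phi_\delta\|_\infty\lesssim\sum_{j\ge0}(2^j\delta^2)^{-a/2}\lesssim\delta^{-a}.
\]
Since $\Phi_\delta\asymp\Phi_\delta(x)$ on $B(x,\delta)$, the lower bound in \eqref{gauss} gives $\Phi_\delta\lesssim P_{\delta^2}\Phi_\delta$. Moreover $\Phi_\delta\le(\delta/\rho)^{p'}$. With \eqref{negmom} we obtain
\begin{equation}\label{unif}
Q^n\Phi_\delta\lesssim\lambda^{-p'}+\delta^{-a}.
\end{equation}

\emph{A bound far from collisions.} Let $\xi=\rho(x)/(\lambda\delta)$, so that $\Phi_{\lambda\delta}(x)=(1+\xi)^{-2}$. As long as $\rho(Y_k)\ge\rho(x)/2$, the drift accumulated over at most $n$ steps is bounded by $Cn/\rho(x)=C\rho(x)/\xi^2$. This is at most $\rho(x)/10$ when $\xi$ is large. The function $\rho$ is $\sqrt2$-Lipschitz, so $\rho(Y_n)<\rho(x)/2$ then requires $\sup_{t\le n}|W_t|\ge\rho(x)/8$. Hence, for large $\xi$,
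\begin{equation}\label{far}
Q^n\Phi_\delta(x)\le4(\lambda\xi)^{-2}+Ce^{-\xi^2/C}.
\end{equation}

\emph{Iteration.} Let $\eta=(p'-p)/4$. Use \eqref{unif} when $\xi\le\lambda^\eta$ and \eqref{far} when $\xi>\lambda^\eta$. For all large $\lambda$ we get
\[
Q^n\Phi_\delta\le C\lambda^{2\eta}(\lambda^{-p'}+\delta^{-a})\,\Phi_{\lambda\delta},
\]
with $C$ independent of $\lambda$ and $\delta$. We can thus fix first $\lambda$ and then an integer $\delta_0$ so that
\[
Q^{\lambda^2\delta^2}\Phi_\delta\le\lambda^{-p}\Phi_{\lambda\delta}\qquad\text{for all integers }\delta\ge\delta_0 .
\]
Put $\delta_j=\lambda^j\delta_0$, $n_0=0$ and $n_j=\delta_1^2+\dots+\delta_j^2\le2\delta_j^2$. By induction, $Q^{n_j}\Phi_{\delta_0}\le\lambda^{-pj}\Phi_{\delta_j}\le\lambda^{-pj}$. For $n_j\le k<n_{j+1}$ we conclude that $m_k\le\lambda^{-pj}\lesssim(1+k)^{-p/2}$.\hfill$\Box$

\medskip
Propositions \ref{PROP_DEC} and \ref{PROP_OCC} give
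\[
\mathcal E(x,n,n)\lesssim\sum_{k<n}(n-k)^{-\frac{1+\gamma}2}(1+k)^{-\frac p2}\lesssim n^{\frac{1-\gamma}2-\frac p2}.
\]
Taking $\gamma$ close to $1$ and $p$ close to $2\sigma$ proves Theorem \ref{THM_UPPER}.\hfill$\Box$

\subsection{Proof of Theorem \ref{THM_LOWER}}
After scaling, $h=1$ and $|x|\le M\sqrt n$. Constants may now depend on $M$. We write $\mathcal E_n=\mathcal E(x,n,n)$.

Let $r=n^{-1/2}$ and $n/2\le t\le n$. By \eqref{gauss} and scaling,
\begin{equation}\label{lowP}
P_t\Phi_1(x)\gtrsim\int_{B(0,1)}\Phi_r\,w\gtrsim r^2+r^{D_2}+r^{D_N}\gtrsim n^{-\sigma}.
\end{equation}
The first of the three terms comes from $\Phi_r\gtrsim r^2$. The second comes from the region where $|y_{12}|\le r$ and the other distances are of order one. The third comes from the region where all distances are at most $r$.

\subsubsection{Cases (A) and (V)}
Let $F(y)=|y|^2$. We have $LF=2dN+\beta N(N-1)$. Approximating $F$ by radial test functions and using \eqref{gauss} gives $P_tF=F+t\,LF$. A direct computation gives $QF=F+LF+H$, where
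\[
H=2|\beta|\,\Theta+|b_1|^2,\qquad \Theta(y)=\sum_{i<j}\big(1-\chi(|y_{ij}|)\big).
\]
Therefore $Q^nF(x)-P_nF(x)=\sum_{k<n}\E H(Y_k)$.

We need the inequality $|b|\gtrsim1/\rho$ (compare \cite{LM}). Put $\hat y_{ik}=y_{ik}/|y_{ik}|$ and $e^i=\sum_{k\ne i}\hat y_{ik}$, so that $|e^i|\le N$. Since $y_{ij}\cdot(\hat y_{ik}-\hat y_{jk})\ge0$, we have
\[
\sum_ie^i\cdot\sum_{j\ne i}\frac{y_{ij}}{|y_{ij}|^2}=\sum_{i<j}\frac{y_{ij}\cdot(e^i-e^j)}{|y_{ij}|^2}\ge\sum_{i<j}\frac2{|y_{ij}|},
\]
which proves the inequality in both cases. As $|b-b_1|\lesssim\Theta/\rho$, it follows that $|b_1|\gtrsim1/\rho$ wherever $\Theta$ is below a small constant.

In case (A) this gives $H\gtrsim\Phi_1$ everywhere. Apply \eqref{dec} with $f=\Phi_1$ and $l=0$ at each integer time in $[n/2,n)$, and sum. With \eqref{lowP} we get
\[
n^{1-\sigma}\lesssim n^{\frac{1-\gamma}2}\sum_{k<n}m_k(x)\lesssim n^{\frac{1-\gamma}2}\sum_{k<n}\E H(Y_k).
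\]

In both cases $|y+b_1(y)|^2\le|y|^2+C$. By induction on $j$, this gives $\E|Y_k|^{2j}\lesssim n^j$ for all $k\le n$ and every integer $j\ge1$.

In case (V), $H\gtrsim\rho^{-2}$ on $\{\rho\ge R\}$ for some $R$. By Proposition \ref{PROP_OCC}, $\P(\rho(Y_k)\le R)\to0$ uniformly in $x$. Together with the moment bound, this gives $\E H(Y_k)\gtrsim1/n$ for $n/2\le k<n$ and $n$ large. Recall that $\sigma=1$ here.

In both cases we have shown that $Q^nF(x)-P_nF(x)\gtrsim n^{1-\sigma-\eps}$. After scaling back, this is the second assertion of the theorem. By the moment bounds and \eqref{gauss}, replacing $F$ by $F\wedge n^{1+\eps}$ changes the left-hand side by $O(n^{-1})$. Hence $\mathcal E_n\gtrsim n^{-\sigma-2\eps}$ for small $\eps$ and large $n$.

\subsubsection{Case (D) with $\beta\le1$}
Here $2\sigma=1+\beta$. The true density vanishes at collisions, whereas that of the scheme does not. For $\delta\le1$ let $f_\delta(y)=\sum_{i<j}\1_{\{|y_{ij}|\le\delta\}}$, and let $\eps<\beta/4$.

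The second region used in \eqref{lowP} gives $P_nf_1(x)\gtrsim n^{-\sigma}$. By \eqref{negmom} with $p=2\sigma-2\eps$, we have $P_nf_\delta(x)\lesssim\delta^{1+\beta/2}n^{-\sigma+\eps}$.

Given $Y_{n-1}$, each difference $(Y_n)_{ij}$ has the form $z+2G$, with $G$ standard Gaussian. Comparing the values of its density on $[-1,1]$ gives
\[
\P(|z+2G|\le1)\le e^{|z|/2}\delta^{-1}\,\P(|z+2G|\le\delta).
\]
If $|z|>2\eps\log n$, the left-hand side is $O(n^{-2})$. So $Q^nf_1\lesssim n^\eps\delta^{-1}Q^nf_\delta+n^{-2}$. Combining the three bounds,
\[
n^{-\sigma}\lesssim\delta^{\beta/2}n^{-\sigma+2\eps}+n^\eps\delta^{-1}\mathcal E_n+n^{-2}.
\]
The choice $\delta=n^{-6\eps/\beta}$ gives $\mathcal E_n\gtrsim n^{-\sigma-\eps-6\eps/\beta}$ for large $n$. Since $\eps$ is arbitrary, the proof is complete.\hfill$\Box$

\section{Regularity of the semigroup on symmetric functions}\label{SEC_SCHAUDER}
This section proves Theorem \ref{THM_SCHAUDER}. By scaling we take $t=1$. By approximation and the Arzel\`a--Ascoli theorem, we may assume $f\in C_c^\infty$.

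\subsection{Case (D)}
Let $g_t$ be the density of $\sqrt2W_t$. By R\"osler's positivity theorem \cite{Ro}, the kernel of $P_1$ with respect to $w(y)dy$ is a constant multiple of
\[
e^{-(|x|^2+|y|^2)/4}\int e^{x\cdot\xi/2}\mu_y(d\xi),
\]
where $\mu_y$ is a compactly supported probability measure. As a function of $x$, this is a positive mixture of translates of $g_1$. Thus $P_1f=g_1*M_f$ for a measure $M_f$ that satisfies $|M_f|\le\|f\|_\infty M_1$, and $g_1*M_1=P_11=1$. Since $|\nabla^kg_1|\lesssim g_2=g_1*g_1$, we get $|\nabla^kP_1f|\lesssim\|f\|_\infty$ for $k=1,2$. This proves the theorem in case (D).

\subsection{Cases (A) and (V)}
\subsubsection{A Liouville theorem for clusters}
Let $\Pi$ be a partition of $\{1,\dots,N\}$. Write $i\sim j$ if $i$ and $j$ belong to the same block. Define $w_\Pi$, $\mathfrak c_\Pi$ and $L_\Pi$ by keeping only the pairs $i\sim j$. Formulas \eqref{weak} and \eqref{chain} apply to $L_\Pi$ as well.

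A function is called \emph{$\Pi$-symmetric} if it is invariant under permutations within each block. Let $\nu$ be the probability measure proportional to $w_\Pi(x)e^{-|x|^2/2}dx$. The following inequality has the same constant as for the Gaussian measure. It is proved in Section \ref{SEC_GAP}.

\begin{PROP}[Poincar\'e inequality beyond affine functions]\label{PROP_GAP}
For every $\Pi$-symmetric $f\in H^1(\nu)$,
\begin{equation}\label{gap}
\min_{\ell\text{ affine}}\nu(|f-\ell|^2)\le\frac12\,\nu(|\nabla f|^2).
\end{equation}
\end{PROP}

\begin{lem}[Liouville theorem]\label{LEM_LIOUVILLE}
Let $v$ be a $\Pi$-symmetric weak solution of $L_\Pi v=0$ on $E$. If $|v(x)|\le C(1+|x|)^{1+\gamma}$ for some $\gamma<1$, then $v$ is affine.
\end{lem}

\noindent{\bf Proof.}
The gradient of a $\Pi$-symmetric affine function $\ell$ translates each block rigidly. Hence $w_\Pi$ is invariant in the direction $\nabla\ell$, $\mathfrak c_\Pi\cdot\nabla\ell=0$, and $L_\Pi\ell=0$. The projection of $v$ on affine functions in $L^2(\nu)$ is $\Pi$-symmetric. Subtracting it, we may assume that $v$ is orthogonal to all affine functions.

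The functions $v_r(x)=v(rx)$ solve the same equation. By \eqref{chain}, their energy on large balls grows at most polynomially. We may therefore use test functions with Gaussian decay. Note also that $\mathfrak c_\Pi(x)\cdot x=0$.

Take $\varphi=\ell e^{-|x|^2/2}$ in \eqref{weak}, with $\ell$ affine and $\Pi$-symmetric. This gives
\[
r\frac d{dr}\nu(\ell v_r)=\nu(\ell\,x\cdot\nabla v_r)=\nu(\nabla\ell\cdot\nabla v_r).
\]
The right-hand side vanishes if $\ell$ is constant. If $\ell$ is linear, it equals $\nu(\ell v_r)$ by Gaussian integration by parts in the direction $\nabla\ell$. In both cases $\nu(\ell v_r)=0$ for all $r$. By symmetry, $v_r$ is then orthogonal to all affine functions.

Now take $\varphi=e^{-|x|^2/2}$ in \eqref{chain} and use \eqref{gap}:
\[
r\frac d{dr}\nu(v_r^2)=2\nu(v_r\,x\cdot\nabla v_r)=2\nu(|\nabla v_r|^2)\ge4\nu(v_r^2).
\]
Thus $\nu(v_r^2)\ge r^4\nu(v^2)$ for $r\ge1$. The growth assumption gives $\nu(v_r^2)=O(r^{2+2\gamma})$, so $v=0$.\hfill$\Box$

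\subsubsection{The blow-up argument}
For a continuous function $u$, set
\[
\mathfrak e(u;x,r)=\min_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(B(x,r))}.
\]
Campanato's characterization gives $[\nabla u]_\gamma\lesssim\sup_{x,r}r^{-1-\gamma}\mathfrak e(u;x,r)$. By Proposition \ref{PROP_APRIORI}(ii), it suffices to bound this supremum uniformly over symmetric weak solutions with $|u|\le1$ and $|Lu|\le1$.

We use the following standard fact. Suppose that $\mathfrak e(u;x,r)\le Mr^{1+\gamma}$ for all $x$ and all $r\ge r_0$. Let $\ell,\ell'$ be best approximations on balls $B\subset B'$ of radii $r_0\le r\le r'$. Comparing best approximations along a chain of doubling balls gives
\begin{equation}\label{dyadic}
|\nabla\ell-\nabla\ell'|\lesssim M(r')^\gamma,\qquad\|u-\ell\|_{L^\infty(B')}\lesssim M(r')^{1+\gamma}.
\end{equation}

\emph{Choice of scales.} Suppose that the uniform bound fails. Then there are such solutions $u_k$ and radii $r_k'>0$ with
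\[
k<M_k:=\sup_{x,\ r\ge r_k'}r^{-1-\gamma}\mathfrak e(u_k;x,r)<\infty .
\]
Choose $x^k$ and $r_k\ge r_k'$ with $\mathfrak e(u_k;x^k,r_k)\ge\frac12M_kr_k^{1+\gamma}$. Since $\mathfrak e\le1$, we have $r_k\to0$.

Along a subsequence, each ratio $|x^k_{ij}|/r_k$ either stays bounded or tends to infinity. Boundedness is an equivalence relation and defines a partition $\Pi$. Let $\bar x^k$ be obtained from $x^k$ by moving every particle to the barycentre of its block. Then $B(x^k,r_k)\subset B(\bar x^k,Rr_k)$ for some fixed $R\ge1$. Moreover $|\bar x^k_{ij}|/r_k\to\infty$ for $i\not\sim j$.

Let $\ell_k$ be a best approximation of $u_k$ on $B(\bar x^k,Rr_k)$. By averaging, we may take it $\Pi$-symmetric. Define
\[
v_k(y)=\frac{(u_k-\ell_k)(\bar x^k+r_ky)}{M_kr_k^{1+\gamma}} .
\]
The function $v_k$ is $\Pi$-symmetric and $\mathfrak e(v_k;0,R)\ge\frac12$. By \eqref{dyadic}, $|v_k(y)|\le C(R+|y|)^{1+\gamma}$.

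\emph{The equation for $v_k$.} Since $\ell_k$ is $\Pi$-symmetric, we have in the weak sense near $\bar x^k$
\[
L\ell_k=\sum_{i<j,\ i\not\sim j}K(x_{ij})\cdot\nabla_{ij}\ell_k .
\]
Fix $i\not\sim j$ and put $s=|\bar x^k_{ij}|$. Let $\hat x$ be obtained from $\bar x^k$ by moving particles $i$ and $j$ to their midpoint. On $B(\hat x,s)$, the symmetric function $u_k$ has a best approximation $\hat\ell$ that is invariant under the transposition $(ij)$, so $\nabla_{ij}\hat\ell=0$. For large $k$, both $B(\hat x,s)$ and $B(\bar x^k,Rr_k)$ lie in $B(\bar x^k,2s)$. Hence \eqref{dyadic} gives $|\nabla_{ij}\ell_k|\lesssim M_ks^\gamma$.

Let $L_k$ be the operator $L$ translated by $\bar x^k/r_k$. By scale invariance $L_kv_k=g_k$, where, on any fixed ball and for large $k$,
\[
|g_k|\lesssim\frac{r_k^{1-\gamma}}{M_k}+\sum_{i\not\sim j}\Big(\frac{r_k}{|\bar x^k_{ij}|}\Big)^{1-\gamma}\longrightarrow0 .
\]

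\emph{Passage to the limit.} Up to a constant factor, the weight of $L_k$ is $w_\Pi$ times a function that tends to $1$ locally uniformly. Its vector field $\mathfrak c$ differs from $\mathfrak c_\Pi$ by a term that tends to $0$ locally uniformly.

By Proposition \ref{PROP_APRIORI}(iii), the $v_k$ are locally equicontinuous. By \eqref{chain}, they are bounded in $H^1_{loc}(w_\Pi)$. A subsequence therefore converges, locally uniformly and weakly in $H^1_{loc}(w_\Pi)$, to a $\Pi$-symmetric weak solution $v$ of $L_\Pi v=0$. Lemma \ref{LEM_LIOUVILLE} shows that $v$ is affine. This contradicts $\mathfrak e(v;0,R)\ge\frac12$ and proves Theorem \ref{THM_SCHAUDER}.\hfill$\Box$

\section{Proof of the technical results}\label{SEC_TEC}

\subsection{Proof of Proposition \ref{PROP_GAP}}\label{SEC_GAP}
For a centred Gaussian law with covariance $\mathsf C$, the Hermite expansion gives
\begin{equation}\label{hermite}
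\E|f|^2\le\tfrac12\,\E|\mathsf C^{1/2}\nabla f|^2\qquad\text{if $f$ is orthogonal to affine functions.}
\end{equation}
This settles case (V). We now assume (A).

\subsubsection{Dimension one}
If $f$ is a $\Pi$-symmetric polynomial and $i\sim j$, then $\nabla_{ij}f$ is divisible by $x_{ij}$. Put $\mathcal O=L_\Pi-x\cdot\nabla$. Cutting off near the collisions shows that $\nu(\nabla f\cdot\nabla\varphi)=-\nu(\varphi\,\mathcal Of)$ for $\varphi\in H^1(\nu)$.

Let $\mathcal P_m$ be the space of $\Pi$-symmetric polynomials of degree at most $m$. The operator $\mathcal O$ is symmetric on $\mathcal P_m$, and $\mathcal O+m$ maps $\mathcal P_m$ into $\mathcal P_{m-1}$. So $\mathcal O=-m$ on $\mathcal P_m\ominus\mathcal P_{m-1}$. Polynomials are dense in $L^2(\nu)$, because $\nu$ has Gaussian tails. Inequality \eqref{gap} follows from the resulting eigenfunction expansion.

\subsubsection{Reduction by symmetry when $d\ge2$}
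We prove \eqref{gap} for all complex-valued $f\in C_c^\infty$; permutation symmetry is not needed here. Let $e$ range over the $m$ pairs $i<j$ with $i\sim j$, and write $x_e=x_{ij}$. The function $|\xi|^\beta$ is a constant multiple of $\int_\R\exp(-e^s|\xi|^2/2+|\beta|s/2)\,ds$. So $\nu$ is the $x$-marginal of the probability law on $E\times\R^m$ with density proportional to
\begin{equation}\label{mixture}
\exp\Big(-\frac{|x|^2}2-\frac12\sum_ee^{s_e}|x_e|^2+\frac{|\beta|}2\sum_es_e\Big).
\end{equation}
Given $s$, the variable $x$ is a centred Gaussian with covariance at most $I$. Its law is invariant under the diagonal action of $O(d)$. By \eqref{hermite}, inequality \eqref{gap} holds for every $f$ that is orthogonal to affine functions under each of these Gaussian laws.

Both sides of \eqref{gap} are $O(d)$-invariant Hermitian forms. We may therefore decompose $f$ along the characters of an abelian subgroup and treat the components separately.

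First use the $d$ coordinate reflections. A component that is odd under two or more of them is orthogonal to affine functions under each Gaussian law, so it is settled. For any other component, relabel the axes so that it is even in the directions $3,\dots,d$. Write $x=(z,y)\in\C^N\times(\R^{d-2})^N$; the component is then even in $y$.

Next use the rotations of $z$. We may assume that $f(e^{\mathrm i\vartheta}z,y)=e^{\mathrm ik\vartheta}f(z,y)$ for an integer $k$. The components with $|k|\ge2$ are settled in the same way as before.

It remains to treat $f$ even in $y$ with $|k|\le1$. We claim that
\begin{equation}\label{dbar}
\min_\ell\nu(|f-\ell|^2)\le2\,\nu(|\bar\partial_zf|^2)+\tfrac12\,\nu(|\nabla_yf|^2).
\end{equation}
Averaging \eqref{dbar} for $f$ and $\bar f$ gives \eqref{gap}, since $|\partial_zf|^2+|\bar\partial_zf|^2=\frac12|\nabla_zf|^2$.

\subsubsection{Proof of \eqref{dbar}}
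We use H\"ormander's estimate \cite{Ho}, \cite[Chapter VIII]{De} in the following form. On a pseudoconvex domain, let $\phi_0$ be smooth and strictly plurisubharmonic, and let $\phi_1$ be plurisubharmonic. Let $\mathsf H$ be the orthogonal projection on holomorphic functions in $L^2(e^{-\phi_0-\phi_1})$. Then, for smooth $g$ in this space,
\begin{equation}\label{hormander}
\int|g-\mathsf Hg|^2e^{-\phi_0-\phi_1}\le\int|\bar\partial g|^2_{\phi_0}\,e^{-\phi_0-\phi_1},
\end{equation}
where $|\cdot|_{\phi_0}$ is the norm defined by the inverse of the complex Hessian of $\phi_0$.

\emph{The case $d=2$.} Take $\phi_0=|z|^2/2$ and $\phi_1=|\beta|\sum_e\log|z_e|$. The projection $\mathsf H$ commutes with rotations. So $\mathsf Hf$ is zero or a homogeneous polynomial of degree $k$, and is therefore affine. Thus \eqref{hormander} gives \eqref{dbar}.

\emph{The case $d\ge3$.} Expectations now refer to the law \eqref{mixture}. Define
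\[
\mathsf By=(e^{s_e/2}y_e)_e,\qquad\mathsf C=(I+\mathsf B^T\mathsf B)^{-1},\qquad\mathsf R=I-\mathsf{BCB}^T=(I+\mathsf{BB}^T)^{-1},\qquad\Psi(s)=-\tfrac12\log\det\mathsf C .
\]
Given $(z,s)$, the variable $y$ is Gaussian with covariance $\mathsf C$. Write $\E'$ for this conditional expectation, and put $g(z,s)=\E'f$. Since $f$ is even in $y$, \eqref{hermite} gives
\begin{equation}\label{cond}
\E|f-g|^2\le\tfrac12\,\E|\mathsf C^{1/2}\nabla_yf|^2 .
\end{equation}

For $\xi\in\R^m$, let $\Xi$ multiply the $e$-th block by $\xi_e$. The derivative of $\mathsf C$ in the direction $\xi$ is $-\mathsf{CB}^T\Xi\mathsf{BC}$. Differentiating $\Psi$, and using Gaussian integration by parts for $g$, we find
\begin{align*}
\Psi''(\xi,\xi)&=\tfrac12\operatorname{tr}(\mathsf{CB}^T\Xi\mathsf R\Xi\mathsf B)=\tfrac12\,\E'|\mathsf R^{1/2}\Xi\mathsf By|^2,\\
\xi\cdot\nabla_sg&=-\tfrac12\,\E'\big[(\mathsf R^{-1/2}\mathsf{BC}\nabla_yf)\cdot(\mathsf R^{1/2}\Xi\mathsf By)\big].
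\end{align*}
In particular $\Psi$ is strictly convex. Since $\mathsf{CB}^T\mathsf R^{-1}\mathsf{BC}=I-\mathsf C$, the Cauchy--Schwarz inequality, applied to the real and imaginary parts, gives
\begin{equation}\label{mixgrad}
|(\Psi'')^{-1/2}\nabla_sg|^2\le\tfrac12\,\E'|(I-\mathsf C)^{1/2}\nabla_yf|^2 .
\end{equation}

Add independent uniform angles $\vartheta_e$ and put $\zeta_e=e^{s_e+\mathrm i\vartheta_e}$. On the pseudoconvex domain $\C^N\times(\C^*)^m$, the density of $(z,\zeta)$ is proportional to $e^{-\phi_0-\phi_1}$, with
\[
\phi_0=\frac{|z|^2}2+\Psi(s),\qquad\phi_1=\frac12\sum_e|\zeta_e||z_e|^2+\Big(2-\frac{|\beta|}2\Big)\sum_e\log|\zeta_e| .
\]
The function $\phi_1$ is plurisubharmonic, because $\log|\zeta_e|$ is pluriharmonic on $\C^*$. In the local coordinates $(z,\log\zeta)$, the complex Hessian of $\phi_0$ is block diagonal, with blocks $\frac12I$ and $\frac14\Psi''$. In the same coordinates $\bar\partial g=(\bar\partial_zg,\frac12\nabla_sg)$. So \eqref{hormander} reads
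\begin{equation}\label{hormg}
\E|g-\mathsf Hg|^2\le2\,\E|\bar\partial_zg|^2+\E|(\Psi'')^{-1/2}\nabla_sg|^2 .
\end{equation}

The holomorphic function $\mathsf Hg$ does not depend on the angles $\vartheta_e$, so it does not depend on $\zeta$. As in the case $d=2$, it is then affine in $z$. Moreover $\bar\partial_zg=\E'\bar\partial_zf$, and $f-g$ is orthogonal to $g-\mathsf Hg$. Adding \eqref{cond} and \eqref{hormg} and using \eqref{mixgrad} gives \eqref{dbar}.\hfill$\Box$

\subsection{Proof of Lemma \ref{LEM_LYAP}}
For $q\in(1,2)$ and $\kappa\ge1$, set
\[
\Lambda_\kappa(x)=\frac1q\sum_{i<j}(\kappa^2+|x_{ij}|^2)^{q/2},\qquad\psi(r)=(\kappa^2+r^2)^{q/2-1},\qquad S_\kappa(x)=\sum_{i<j}\psi(|x_{ij}|),
\]
and $\phi(r)=\chi(r)/r^2$. Both $\phi$ and $\psi$ are nonincreasing. We have $|r\psi'|\le(2-q)\psi$ and $|\psi'|\le\psi/\kappa$. The function $\Lambda_\kappa$ is convex and symmetric, and $\Delta\Lambda_\kappa\ge2(d-2+q)S_\kappa$.

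\emph{The drift term.} We claim that, uniformly in $\kappa$,
\begin{equation}\label{driftLyap}
-\mu S_\kappa\le b_1\cdot\nabla\Lambda_\kappa\le CS_\kappa,
\end{equation}
where $\mu=N|\beta|$ in case (A), $\mu=0$ in case (D), and $\mu=4N|\omega|(2-q)$ in case (V).

Let $U_{ij}=K_1(x_{ij})$ and $U'_{ij}=\psi(|x_{ij}|)x_{ij}$. These arrays are antisymmetric. Expanding both sides shows that
\begin{equation}\label{triangles}
b_1\cdot\nabla\Lambda_\kappa=N\sum_{i<j}U_{ij}\cdot U'_{ij}-\sum_{i<j<k}(U_{ij}+U_{jk}+U_{ki})\cdot(U'_{ij}+U'_{jk}+U'_{ki}).
\end{equation}
Consider one triangle, with sides $\xi_1+\xi_2+\xi_3=0$ of lengths $r_1\le r_2\le r_3$. It contributes nothing if $r_1=0$. Otherwise,
\[
\sum_l\phi(r_l)\xi_l=a\xi_1-a'\xi_3,\qquad\sum_l\psi(r_l)\xi_l=\tilde a\xi_1-\tilde a'\xi_3,
\]
where $a=\phi(r_1)-\phi(r_2)\ge0$, $a'=\phi(r_2)-\phi(r_3)\ge0$, and $\tilde a,\tilde a'\ge0$ are defined in the same way from $\psi$. Since $2\xi_1\cdot\xi_3=r_2^2-r_1^2-r_3^2\le0$, these two vectors have a nonnegative scalar product. This is the inequality of \cite{FT2}.

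In cases (A) and (D), it follows that $\beta^{-1}b_1\cdot\nabla\Lambda_\kappa\le NS_\kappa$. This quantity is also nonnegative, because $x_{ij}\cdot\nabla_{ij}\Lambda_\kappa\ge0$ by convexity and symmetry. This proves \eqref{driftLyap} in these two cases.

In case (V), the first sum in \eqref{triangles} vanishes. Each triangle contributes at most $|\omega|r_1r_3(a\tilde a'+a'\tilde a)$ in absolute value. We have $r_3\le r_1+r_2\le2r_2$ and
\[
a\le r_1^{-2},\qquad a'\le r_2^{-2},\qquad\tilde a\le(2-q)\psi(r_1)\frac{r_2}{r_1},\qquad\tilde a'\le(2-q)\psi(r_1)\frac{r_1}{r_2}.
\]
So the contribution is at most $4|\omega|(2-q)\psi(r_1)$. Each pair belongs to fewer than $N$ triangles, and \eqref{driftLyap} follows.

\emph{One step of the scheme.} Fix $q$ close enough to $2$ that $\mu<2(d-2+q)$. In case (A) this is possible precisely because $N|\beta|<2d$. Convexity and It\^o's formula give
\[
Q\Lambda_\kappa(x)-\Lambda_\kappa(x)\ge b_1\cdot\nabla\Lambda_\kappa(x)+\int_0^1\E\,\Delta\Lambda_\kappa(x+b_1(x)+\sqrt2W_s)\,ds .
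\]
Since $b_1$ is bounded and $|\psi'|\le\psi/\kappa$, the integral is at least $2(d-2+q)(1-C/\kappa)S_\kappa(x)$. We now fix $\kappa$ so large that $Q\Lambda_\kappa-\Lambda_\kappa\gtrsim S_\kappa\gtrsim\Phi_1$.

\emph{Summation.} Let $R=\kappa\sqrt n$. By \eqref{driftLyap} and the bound $|\nabla^2\Lambda_R|\lesssim R^{q-2}$, we have $|Q\Lambda_R-\Lambda_R|\lesssim R^{q-2}$. The function $J=\Lambda_\kappa-\Lambda_R$ thus satisfies
\[
|J|\lesssim R^q,\qquad \Phi_1\le C(QJ-J)+CR^{q-2}.
\]
Applying $Q^k$ and summing over $k<n$ gives $\sum_{k<n}m_k\lesssim R^q+nR^{q-2}\lesssim n^{q/2}$.\hfill$\Box$

\subsection{Proof of Lemma \ref{LEM_STEP}}
Assume $[\nabla v]_\gamma\le1$. Write $Z=Z_s=\bar y+\sqrt{2s}\,G$, where $\bar y=y+sb_1(y)$ and $G$ is standard Gaussian. Fix a pair $i<j$, and put $\xi=y_{ij}$ and $\zeta=Z_{ij}$. It suffices to bound the expectation of
\[
I=(K_1(\xi)-K(\zeta))\cdot\nabla_{ij}v(Z).
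\]
By \eqref{vanish}, $|I|\lesssim|\zeta|^\gamma/(1+|\xi|)+|\zeta|^{\gamma-1}$. Since $2(1-\gamma)<1\le d$, this gives $(\E I^2)^{1/2}\lesssim s^{-(1-\gamma)/2}$. That bound is enough when $|\xi|\le R_0:=1+8\|b_1\|_\infty$.

Let $|\xi|>R_0$, so that $|\xi|\gtrsim1+\rho(y)$, and let $\Omega=\{|G|\le|\xi|/8\}$. By the Cauchy--Schwarz inequality, the complement of $\Omega$ contributes $O(s^{-(1-\gamma)/2}e^{-|\xi|^2/C})$.

On $\Omega$ we have $|\zeta-\xi|\le|\xi|/2$. Taylor's formula and \eqref{cutoff} give
\[
K_1(\xi)-K(\zeta)=-\sqrt{2s}\,DK(\xi)G_{ij}+\mathcal R,\qquad|\mathcal R|\lesssim\frac{1+|G|^2}{|\xi|^3}+\frac{|b_1(y)|}{|\xi|^2}\lesssim\frac{1+|G|^2}{|\xi|}\,\Phi_1(y).
\]
Since $|\nabla_{ij}v(Z)|\lesssim|\xi|^\gamma\le|\xi|$ on $\Omega$, the remainder $\mathcal R$ contributes $O(\Phi_1(y))$.

In the linear term, $G_{ij}\1_\Omega$ is centred. We may therefore replace $\nabla_{ij}v(Z)$ by $\nabla_{ij}v(Z)-\nabla_{ij}v(\bar y)$, which is $O(|G|^\gamma)$. This term contributes $O(|\xi|^{-2})=O(\Phi_1(y))$.\hfill$\Box$

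\subsection{Proof of Lemma \ref{LEM_VOL}}
By scaling we take $r=1$. For small $c>0$, at least half of $B(x,1)$ consists of points $y$ with $\rho(y)\ge c$. At such points $|y_{ij}|\asymp1+|x_{ij}|$. This gives the lower bound on $\V$.

For the upper bounds, group the particles into the connected components of the graph $\{|x_{ij}|\le2\}$. For pairs in different components, $|y_{ij}|\asymp1+|x_{ij}|$ on $B(x,1)$. Within a component, $1+|x_{ij}|\asymp1$. By Fubini's theorem and translation invariance, it suffices to show that $\rho^{-p}w$ is locally integrable for a system of $k$ particles, $2\le k\le N$.

In case (D) this follows from $p<1+\beta$. Now let $\beta\le0$. The map $k\mapsto D_k$ is concave, so $D_k\ge\min(D_2,D_N)>p$ for $2\le k\le N$.

Go through the pairs in order of increasing distance, and keep a pair if it joins two components of the graph formed by the pairs already kept. This produces a spanning tree with edge lengths $\rho=l_1\le\dots\le l_{k-1}$. Let $n_j$ be the number of pairs that become connected at step $j$. Each of them has length at least $l_j$, so
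\[
\rho^{-p}w\le l_1^{-p}\prod_jl_j^{\beta n_j}.
\]
There are finitely many ordered trees. For each one, take the edge vectors as variables. We are left with the integral of $l_1^{-p}\prod_jl_j^{d+\beta n_j-1}$ over $\{0<l_1\le\dots\le l_{k-1}\le C\}$.

This integral is finite if $\sum_{j\le J}(d+\beta n_j)>p$ for every $J\ge1$. That sum equals $\sum_{\mathcal C}D_{|\mathcal C|}$, taken over the components $\mathcal C$ present after step $J$. It therefore exceeds $p$.\hfill$\Box$

\end{document}
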